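\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\J}{\mathcal J}
\newcommand{\Nash}{\mathcal N}
\newcommand{\x}{\mathbf x}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}_f}

\begin{document}

\title[Fisher metric and Nash entropy]{Dimension-Free Comparison of the Fisher Metric and the Nash Entropy of a Ricci Flow}
\author{Claude}
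\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the pointed Nash entropy $\Nash$ of a closed Ricci flow with the eigenvalues $\lambda_i$ of the Fisher metric of its heat kernel. After an arbitrarily small loss of scale, $-\Nash$ is bounded above by a multiple of $\sum_i\log(1/\lambda_i)$ and below by a multiple of $\max_i(1-\lambda_i)$. Neither bound has a smallness hypothesis, and the constants do not depend on the dimension. In particular, the exponents $1/8$ and $1/2$ in the comparison of Chow and Koirala both improve to the optimal value $1$.

The proof also yields a Hamilton--Jacobi inequality for the Nash entropy and an $\eps$-regularity theorem with universal constants. It follows that Perelman's $\boldsymbol\nu$-entropy of every closed Riemannian manifold is at most a negative universal constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

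\section{Introduction}

Let $(M^n,g_r)_{r\in[t-\tau,t]}$ be a Ricci flow on a closed connected manifold, and fix $\x=(x,t)$. For $0<\rho\le\tau$, write the conjugate heat-kernel measure based at $\x$ as
\[
d\nu_\rho=d\nu_{x,t;t-\rho}=K(x,t;\cdot,t-\rho)\,dg_{t-\rho}=(4\pi\rho)^{-n/2}e^{-f}\,dg_{t-\rho}.
\]
Two quantities measure how far $\nu_\rho$ is from a Euclidean Gaussian. One is the pointed Nash entropy $\Nash_\x(\rho)=\int f\,d\nu_\rho-\frac n2\le0$. The other is the Fisher endomorphism $\J_\rho$ of $T_xM$, defined by
\[
\langle\J_\rho V,W\rangle=\frac1{2\rho}\int_M z_Vz_W\,d\nu_\rho,
\qquad z_V=2\rho\,\nabla^x_V\log K(x,t;\cdot,t-\rho).
\]
Its eigenvalues are $1\ge\lambda_1(\x;\rho)\ge\dots\ge\lambda_n(\x;\rho)>0$, and $\delta(\x;\rho)=\sum_i(1-\lambda_i)$ is the full Fisher deficit.

Chow and Koirala \cite{CK} introduced $\J_\rho$ for Ricci flows. Making quantitative a result of Yongjia Zhang, they proved \cite[Theorems 8.1 and 8.3]{CK}
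\begin{equation}\label{eq:CK}
-\Nash_\x(c_n\tau)\le C_n\,\delta(\x;\tau)^{1/8},
\qquad
\delta(\x;c_n\tau)\le C_n\bigl(-\Nash_\x(\tau)\bigr)^{1/2},
\end{equation}
each when its right-hand side is below a dimensional threshold. We know of no later improvement of \eqref{eq:CK}. In the static setting, the Fisher metric and the Nash entropy have been used by Ge \cite{Ge} and Koirala \cite{KoiB} to bound volume growth.

Our main results, Theorems \ref{thm:det} and \ref{thm:converse}, state that for every $\theta\in(0,1)$
\begin{equation}\label{eq:main}
-\Nash_\x(\theta\tau)\le\frac{25}{(1-\theta)^2}\,\log\frac1{\det\J_\tau},
\qquad
1-\lambda_n(\x;\theta\tau)\le C(\theta)\bigl(-\Nash_\x(\tau)\bigr).
\end{equation}
Nothing is assumed to be small, and $C(\theta)$ is independent of $n$. Both exponents in \eqref{eq:CK} therefore become $1$, and $c_n$ may be any number less than $1$. Spheres and circles show that the exponent $1$ is optimal, that the determinant and the smallest eigenvalue cannot be replaced by the trace, and that the second inequality fails for $\theta=1$. We do not determine the best dependence on $\theta$, and we treat only closed flows.

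The second inequality needs a regularity theory in which the dimension does not appear. Bamler's estimate $|\nabla\Nash|^2\le\frac n{2\tau}-\min R$ \cite[Theorem 5.9]{BamA} does not suffice for this, and we sharpen it to
\[
|\nabla_x\Nash_{x,t}(\tau)|^2\le-\partial_\tau\Nash_{x,t}(\tau).
\]
From this we deduce that there are universal constants $\eps_0$ and $C$ such that
\begin{equation}\label{eq:introreg}
\Nash_\x(\tau)\ge-\eps_0\quad\Longrightarrow\quad\tau^2|\Rm|^2(\x)\le C\bigl(-\Nash_\x(\tau)\bigr).
\end{equation}
The $\eps$-regularity theorems of Hein--Naber \cite{HN} and Bamler \cite[\S10]{BamA} control a full parabolic neighborhood, but with dimensional constants. The constants in the gap theorems of Yokota \cite{Yok}, Zhang \cite{Zha} and Chan--Zhang \cite{CZ} are dimensional as well. To our knowledge, \eqref{eq:introreg} and the resulting universal gap (Corollary \ref{cor:gap}) are new.

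Several of our tools have a history. The heat-score maps and the Duhamel formula for $\Nash$ come from \cite{CK}. Normalizing a map by its Gram matrix at each scale is an idea from the transformation theorem of Cheeger--Naber \cite{CN}. The vector field of Lemma \ref{lem:X} is the conditional expectation of stochastic parallel transport, familiar from the gradient formulas of \cite{ACT,HaN}, although we use no probability. Weighted Weitzenb\"ock formulas were applied to the Fisher metric in \cite{Ge}, and our point selection follows Perelman \cite{Per}. In place of the area formula and transport inequalities used in \cite{CK}, we test the shrinker defect against \emph{bounded} vector fields.

Section \ref{sec:prelim} collects the facts we quote. Section \ref{sec:det} concerns the first inequality in \eqref{eq:main}, Section \ref{sec:reg} the regularity theory, and Section \ref{sec:converse} the second inequality and the examples. The longer proofs are given in Section \ref{sec:proofs}.

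\section{The Fisher metric and the pointed Nash entropy}\label{sec:prelim}

\subsection{Notation and known identities}

All tensor norms are Hilbert--Schmidt norms. A constant is \emph{universal} if it depends on nothing, not even on $n$. We put
\[
N=N_\x=-\Nash_\x,\qquad S=\Ric+\nabla^2f-\frac g{2\rho},\qquad w=\rho(2\Delta f-|\nabla f|^2+R)+f-n .
\]
The norm and inner product of $L^2(\nu_\rho)$ are $\|\cdot\|_\rho$ and $(\cdot,\cdot)_\rho$, and we drop the subscript when the scale is clear. The operator $-\dv$ is the adjoint of $\nabla$ in $L^2(\nu_\rho)$, and $\Delta_f=\dv\nabla$.

On functions, $\Box=\partial_r-\Delta$. On tensors, we replace $\partial_r$ by Uhlenbeck's metric time derivative, which is $\nabla_rZ=\partial_rZ-\Ric(Z)$ on vector fields. Then $\Box\nabla u=\nabla\Box u$ for functions $u$. A vector field with $\Box Z=0$ satisfies $\Box\nabla_iZ_j=2R_{ikjl}\nabla_kZ_l$. Together with the evolution of curvature \cite{Ham86,Ham93}, this gives
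\begin{equation}\label{eq:bochner}
\begin{gathered}
\Box|Z|^2=-2|\nabla Z|^2,\qquad
\Box|\nabla Z|^2\le-2|\nabla^2Z|^2+4|\Rm||\nabla Z|^2,\\
\Box|\Rm|^2\le-2|\nabla\Rm|^2+16|\Rm|^3 .
\end{gathered}
\end{equation}
For smooth $F$ we have $\frac d{d\rho}\int F\,d\nu_\rho=-\int\Box F\,d\nu_\rho$, and $\nu_0=\delta_x$. The Poincar\'e inequality of Hein--Naber \cite[Theorem 1.10]{HN} reads
\begin{equation}\label{eq:poincare}
\Var_{\nu_\rho}(u)\le2\rho\|\nabla u\|_\rho^2,\qquad\text{equivalently}\qquad\|\nabla u\|_\rho^2\le2\rho\|\Delta_fu\|_\rho^2 .
\end{equation}

By Perelman's formula (see \cite{Per} and \cite[Proposition 5.2]{BamA}),
\[
N'=-\int\tr S\,d\nu_\rho,\qquad(\rho N)'=-\int w\,d\nu_\rho,\qquad(\rho N)''=2\rho\|S\|_\rho^2,
\]
and $N$ and $(\rho N)'$ tend to $0$ with $\rho$. Hence
\begin{equation}\label{eq:NS}
\rho^2N'(\rho)=2\int_0^\rho\ell^2\|S\|_\ell^2\,d\ell,\qquad
N(\tau)=2\int_0^\tau\rho\Bigl(1-\frac\rho\tau\Bigr)\|S\|_\rho^2\,d\rho .
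\end{equation}
The contracted Bianchi identity gives $\nabla w=2\rho\dv S$.

We use the following results of \cite[\S\S2--6]{CK}. The endomorphism $\J_\rho$ is positive definite and nonincreasing in $\rho$, and it tends to $I$ as $\rho\to0$. For a unit vector $V$, the score $z=z_V$ has mean zero and satisfies $\int z^4d\nu_\rho\le C\rho^2$ with $C$ universal (see also \cite{KoiA}). Moreover,
\begin{equation}\label{eq:score}
\begin{gathered}
\partial_\rho z=\Delta z-2\langle\nabla f,\nabla z\rangle+\frac z\rho,\qquad
\nabla_V^xw=-\Delta_fz-\frac z{2\rho},\\
\rho\,\partial_\rho\langle\J_\rho V,V\rangle=\langle\J_\rho V,V\rangle-\|\nabla z\|_\rho^2 .
\end{gathered}
\end{equation}
If $\Box u=0$ on $M\times[t-\rho,t]$ and $p=\nabla u(\x)$, then the Cram\'er--Rao inequality and \eqref{eq:poincare} give
\begin{equation}\label{eq:CR}
\langle\J_\rho^{-1}p,p\rangle\le\frac1{2\rho}\Var_{\nu_\rho}(u)\le\|\nabla u\|_\rho^2 .
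\end{equation}
For fixed $s$, the function $(y,r)\mapsto N_{y,r}(r-s)$ is a supersolution of the heat equation \cite[Theorem 5.9]{BamA}. More precisely \cite[\S8]{CK},
\begin{equation}\label{eq:duhamel}
N_\x(t-s)=\frac12\int_s^t\frac1{r-s}\int_M\delta\bigl((y,r);r-s\bigr)\,d\nu_{x,t;r}(y)\,dr .
\end{equation}

The \emph{heat-score function} $v_V$ at scale $\tau$ is the solution of $\Box v_V=0$ equal to $z_V$ at time $t-\tau$. It vanishes at $\x$, and
\begin{equation}\label{eq:v}
\nabla v_V(\x)=\J_\tau V,\qquad\int_0^\tau(\nabla v_V,\nabla v_W)_\rho\,d\rho=\tau\langle\J_\tau V,W\rangle .
\end{equation}
The first identity is in \cite[\S7]{CK}, and the second follows from $\Box(v_Vv_W)=-2\langle\nabla v_V,\nabla v_W\rangle$. The \emph{heat-score map} is $v=(v_{e_1},\dots,v_{e_n})$, where $e_1,\dots,e_n$ is an orthonormal basis of $T_xM$.

\subsection{Weighted Weitzenb\"ock formulas}

For vector fields $Y,Z$ of class $W^{1,2}$, integrating by parts twice and commuting derivatives gives
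\begin{equation}\label{eq:div}
(\dv Y,\dv Z)=\int_M\bigl(\nabla_iY_j\nabla_jZ_i+S(Y,Z)\bigr)d\nu_\rho+\frac1{2\rho}(Y,Z).
\end{equation}
For a $TM$-valued $1$-form $\omega$, the same computation has the additional term $\pm R_{ijkl}\omega_{ik}\omega_{jl}$. With $(d^\nabla\omega)_{ij}=\nabla_i\omega_j-\nabla_j\omega_i$, it yields
\begin{equation}\label{eq:div2}
\|\nabla\omega\|^2+\frac1{2\rho}\|\omega\|^2\le\|\dv\omega\|^2+\frac12\|d^\nabla\omega\|^2+\int_M(|S|+|\Rm|)|\omega|^2d\nu_\rho .
\end{equation}

\subsection{The transport field}

The source scores are divergences of bounded vector fields.

\begin{lemma}\label{lem:X}
For $V\in T_xM$ there is a smooth vector field $X_V$ on $M\times[t-\tau,t)$, linear in $V$, with the following properties.
\begin{enumerate}
\item If $\Box Z=0$ on $M\times[t-\rho,t]$, then $\langle Z(\x),V\rangle=(Z,X_V)_\rho$.
\item $|X_V|\le|V|$ and $\frac d{d\rho}\|X_V\|_\rho^2=-2\|\nabla X_V\|_\rho^2$.
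\item $z_V=-2\rho\dv X_V$.
\item $\ell\,\langle\J_\ell V,V\rangle\le\int_0^\ell\|X_V\|_\rho^2\,d\rho$ for $0<\ell\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \S\ref{pf:X}.
\end{proof}

\section{Fisher determinant and Nash entropy}\label{sec:det}

Our first main result bounds the entropy from below whenever the Fisher metric is quantitatively nondegenerate.

\begin{theorem}[Determinant inequality]\label{thm:det}
Let $(M^n,g_r)_{r\in[t-\tau,t]}$ be a closed Ricci flow and $\x=(x,t)$. For every $\theta\in(0,1)$,
\[
-\Nash_\x(\theta\tau)\le\frac{25}{(1-\theta)^2}\sum_{i=1}^n\log\frac1{\lambda_i(\x;\tau)} .
\]
\end{theorem}

\begin{proof}
See \S\ref{pf:det}.
\end{proof}

The theorem is obtained by integrating an inequality that holds at each fixed scale.

\begin{proposition}\label{prop:fixed}
Let $u:M\to\R^n$ be smooth with $(\nabla u_a,\nabla u_b)_\rho=\delta_{ab}$. Let $\sigma_1,\dots,\sigma_n$ be the singular values of $du$, and put $h=\|\nabla^2u\|_\rho^2$ and $a_\pm=\int\sum_i(\sigma_i-1)_\pm^2\,d\nu_\rho$. Then
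\[
a_++a_-\le8\rho h\qquad\text{and}\qquad N'(\rho)\le2\|S\|_\rho\sqrt{a_-}+h+\frac{a_+}{2\rho}.
\]
\end{proposition}

\begin{proof}
See \S\ref{pf:fixed}.
\end{proof}

\section{Gradient estimate and \texorpdfstring{$\eps$}{epsilon}-regularity}\label{sec:reg}

\subsection{A Hamilton--Jacobi inequality}

\begin{proposition}\label{prop:HJ}
On a closed Ricci flow, $|\nabla_x\Nash_{x,t}(\tau)|^2\le-\partial_\tau\Nash_{x,t}(\tau)$.
\end{proposition}

\begin{proof}
See \S\ref{pf:HJ}.
\end{proof}

The right-hand side equals $\frac n{2\tau}-\int(|\nabla f|^2+R)\,d\nu_\tau$, so this contains Bamler's gradient estimate. Averaging over the scale now produces a function that is suitable for localization in every dimension.

\begin{corollary}\label{cor:Psi}
For $s_0<s_1<r$, set
\[
\Psi(y,r)=\frac1{s_1-s_0}\int_{s_0}^{s_1}\bigl(1-e^{\Nash_{y,r}(r-s)}\bigr)\,ds .
\]
Then $\Psi$ is smooth, and
\[
\Box\Psi\ge0,\qquad|\nabla\Psi|^2\le\frac1{2(s_1-s_0)},\qquad0\le\Psi(y,r)\le N_{y,r}(r-s_0).
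\]
Where $\Psi\le\frac12$, we also have $N_{y,r}(r-s_1)\le2\Psi(y,r)$.
\end{corollary}

\begin{proof}
Write $\Nash=\Nash_{y,r}(r-s)$. Then $\Box e^{\Nash}=e^\Nash(\Box\Nash-|\nabla\Nash|^2)\le0$. Proposition \ref{prop:HJ} gives $|\nabla e^\Nash|^2\le\frac12\partial_se^{2\Nash}$, and the gradient bound follows from Jensen's inequality. Finally, $N$ is nondecreasing in the scale, so $1-e^{-N_{y,r}(r-s_1)}\le\Psi\le N_{y,r}(r-s_0)$.
\end{proof}

\subsection{Curvature estimates}

\begin{theorem}[Dimension-free $\eps$-regularity]\label{thm:reg}
There are universal constants $\eps_0\in(0,1)$ and $C<\infty$ such that, for every closed Ricci flow on $[t-\tau,t]$ and every $\x=(x,t)$ with $\Nash_\x(\tau)\ge-\eps_0$,
\[
\tau^2|\Rm|^2(\x)\le C\bigl(-\Nash_\x(\tau)\bigr).
\]
\end{theorem}

\begin{proof}
See \S\ref{pf:reg}.
\end{proof}

Theorem \ref{thm:det} with $\theta=\frac12$ converts this into a Fisher criterion: if $\delta(\x;\tau)\le\eps_0/200$, then $\tau^2|\Rm|^2(\x)\le C\delta(\x;\tau)$ with $C$ universal. We also obtain a gap for Perelman's functional $\boldsymbol\nu(g)=\inf_{\tau>0}\boldsymbol\mu(g,\tau)$.

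\begin{corollary}[Universal entropy gap]\label{cor:gap}
Every closed Riemannian manifold $(M,g)$, of any positive dimension, satisfies $\boldsymbol\nu(g)\le-\eps_0$.
\end{corollary}

\begin{proof}
Suppose not, and run the Ricci flow from $g_0=g$. Then $\Nash_{x,t}(t)\ge\int w\,d\nu_t\ge\boldsymbol\mu(g,t)>-\eps_0$ at all points. Hence $|\Rm|\le C/t$, and the flow exists for all time. On the other hand, $\boldsymbol\nu(g)>-\infty$ forces Perelman's $\boldsymbol\lambda(g)$ to be positive: otherwise the minimizer for $\boldsymbol\lambda$ shows that $\boldsymbol\mu(g,\tau)\to-\infty$ as $\tau\to\infty$. Since $\boldsymbol\lambda'\ge\frac2n\boldsymbol\lambda^2$ \cite{Per}, the flow becomes singular in finite time, a contradiction.
\end{proof}

\section{Smallest Fisher eigenvalue and Nash entropy}\label{sec:converse}

Our second main result is the converse of Theorem \ref{thm:det}.

\begin{theorem}\label{thm:converse}
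For every $\theta\in(0,1)$ there is a constant $C(\theta)$, independent of the dimension, such that every closed Ricci flow $(M^n,g_r)_{r\in[t-\tau,t]}$ satisfies, at every $\x=(x,t)$,
\[
1-\lambda_n(\x;\theta\tau)\le C(\theta)\bigl(-\Nash_\x(\tau)\bigr).
\]
\end{theorem}

\begin{proof}
See \S\ref{pf:converse}.
\end{proof}

The proof is an induction from small scales to large ones, which alternates the next two propositions. Put $\theta_k=\theta+k(1-\theta)/3$ for $k=1,2$. The first proposition turns a rough bound into a linear one, at the cost of some scale.

\begin{proposition}\label{prop:improve}
There are $\alpha\in(0,1)$ and $C_1\ge1$, depending only on $\theta$, such that if $0<\eps\le\alpha$, $N_\x(\tau)\le\eps$ and $\lambda_n(\x;\theta_2\tau)\ge1-\alpha$, then $\lambda_n(\x;\theta\tau)\ge1-C_1\eps$.
\end{proposition}

\begin{proof}
See \S\ref{pf:improve}.
\end{proof}

The second gains scale, at the cost of accuracy.

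\begin{proposition}\label{prop:propagate}
There is $C_2$, depending only on $\theta$, such that if $\beta>0$, $N_\x(\tau)\le\beta$ and $\lambda_n(\x;\theta\tau/2)\ge1-\beta$, then $\lambda_n(\x;\theta_2\tau)\ge1-C_2\beta^{1/4}$.
\end{proposition}

\begin{proof}
See \S\ref{pf:propagate}.
\end{proof}

Since $\log(1/\lambda)\le2(1-\lambda)$ for $\frac12\le\lambda\le1$, the two theorems give the linear form of \eqref{eq:CK}.

\begin{corollary}\label{cor:linear}
For every $\theta\in(0,1)$ we have $\delta(\x;\theta\tau)\le nC(\theta)\bigl(-\Nash_\x(\tau)\bigr)$. If $\delta(\x;\tau)\le\frac12$, then $-\Nash_\x(\theta\tau)\le50(1-\theta)^{-2}\delta(\x;\tau)$.
\end{corollary}

\begin{example}[Spheres]
Let $n\ge2$ and $g_{t-\rho}=a\,g_{S^n}$ with $a=1+2(n-1)\rho$. By symmetry $\J_\rho=\lambda I$. Let $y_1$ be a unit linear function vanishing at $x$. Both $a^{n/(2n-2)}y_1$ and $a^{(n+1)/(n-1)}(y_1^2-\frac1{n+1})$ solve the heat equation, so the former has variance
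\[
\frac{a^{n/(n-1)}-a^{-1/(n-1)}}{n+1}=2\rho+O(\rho^3).
\]
By \eqref{eq:CR}, $1-\lambda=O(\rho^2)$. Theorems \ref{thm:det} and \ref{thm:reg} then show that $N(\rho)$ and $1-\lambda$ are both comparable to $\rho^2$ as $\rho\to0$. Thus no exponent larger than $1$ is possible in either half of Corollary \ref{cor:linear}.

As $\rho\to\infty$, the expansion of $K$ in spherical harmonics gives $\lambda=O(\rho^{-1/(n-1)})$ and
\[
\Nash_\x(\rho)\to\log|S^n|+\frac n2\log\frac{n-1}{2\pi e}.
\]
This limit tends to $\frac12\log(2/e)$ as $n\to\infty$. Hence the factor $n$ in Corollary \ref{cor:linear} is necessary, and $1-\lambda_n$ cannot be replaced by $\log(1/\lambda_n)$ in Theorem \ref{thm:converse}.
\end{example}

\begin{example}[Circles]
On $\R/L\mathbb Z$ we have $N\to\infty$ as $L\to0$, while $\delta\le1$. So $\log(1/\lambda_i)$ cannot be replaced by $1-\lambda_i$ in Theorem \ref{thm:det}. Since $N$ is additive under products, the sum there cannot be replaced by its largest term.

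Now take $\tau=\frac12$, $x=0$ and $L$ large. For $|y|\le L/2$, let $(p_k)_{k\in\mathbb Z}$ be the probability vector proportional to $e^{-(y+kL)^2/2}$. Then $N=\int(-\sum p_k\log p_k)\,d\nu$ and $1-\lambda=L^2\int\Var_p(k)\,d\nu$. With $b=L(L/2-|y|)$, the two integrands are comparable to $(1+b)e^{-b}$ and $e^{-b}$. Therefore $N\asymp L^{-1}e^{-L^2/8}$ and $1-\lambda\asymp Le^{-L^2/8}$, and Theorem \ref{thm:converse} fails for $\theta=1$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the properties of the transport field}\label{pf:X}

\begin{proof}[Proof of Lemma \ref{lem:X}]
Define $KX_V$ by applying to $V$ the transpose of the fundamental solution of $\Box$ on vector fields. Then (1) holds by definition. If $\Box Z=0$, Kato's inequality shows that $|Z|$ is a subsolution, so $|Z(\x)|\le\int|Z|\,d\nu_\rho$. The value of $Z$ at time $t-\rho$ is arbitrary, so (1) gives $|X_V|\le|V|$.

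The field $KX_V$ solves the adjoint system, and $K$ solves the conjugate heat equation. Hence $X=X_V$ satisfies
\begin{equation}\label{eq:Xflow}
\nabla_\rho X=\Delta X-2\nabla_{\nabla f}X .
\end{equation}
It follows that $-\Box|X|^2=4\langle X,\Delta_fX\rangle+2|\nabla X|^2$, and integration completes the proof of (2).

If $\Box u=0$, then (1) with $Z=\nabla u$ gives $\frac1{2\rho}(u,z_V)_\rho=\nabla_Vu(\x)=(\nabla u,X_V)_\rho$. This is (3).

Finally, let $v_V$ be the heat-score function at scale $\ell$, and put $j=\langle\J_\ell V,V\rangle$. By (1) and \eqref{eq:v},
\[
\ell j=\int_0^\ell(\nabla v_V,X_V)_\rho\,d\rho\le(\ell j)^{1/2}\Bigl(\int_0^\ell\|X_V\|_\rho^2\,d\rho\Bigr)^{1/2},
\]
which is (4).
\end{proof}

\subsection{Proof of the fixed-scale inequality}\label{pf:fixed}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Let $P=(du\,du^T)^{1/2}$, a function on $M$ with values in the symmetric $n\times n$ matrices. The map $A\mapsto(AA^T)^{1/2}$ is $\sqrt2$-Lipschitz in the Hilbert--Schmidt norm \cite{AY}, and it is unchanged by an orthogonal change of frame in $TM$. Working in parallel frames along geodesics, we get $|\nabla P|^2\le2|\nabla^2u|^2$ almost everywhere.

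Put $\bar P=\int P\,d\nu_\rho$. Since $\bar P^2\le\int P^2d\nu_\rho=I$, we have $0\le\bar P\le I$. By \eqref{eq:poincare},
\[
a_++a_-=\|P-I\|^2=2\tr(I-\bar P)\le2\tr(I-\bar P^2)=2\|P-\bar P\|^2\le8\rho h .
\]

Let $Y=(Y_1,\dots,Y_n)$ be obtained from $(\nabla u_1,\dots,\nabla u_n)$ by replacing each singular value $\sigma_i$ with $\min(\sigma_i,1)$. This operation is the nearest-point projection onto the convex set of matrices of operator norm at most $1$. It is $1$-Lipschitz and commutes with changes of frame. Hence $Y$ is Lipschitz, and
\[
|\nabla Y|\le|\nabla^2u|,\qquad\sum_a\|Y_a-\nabla u_a\|^2=a_+,\qquad\Bigl\|g-\sum_aY_a\otimes Y_a\Bigr\|^2\le4a_- .
\]
Because $\|\nabla u_a\|=1$ and $\dv Y_a$ has mean zero, \eqref{eq:poincare} gives
\[
2\rho\|\dv Y_a\|^2\ge(\dv Y_a,u_a)^2=(Y_a,\nabla u_a)^2\ge\|Y_a\|^2-\|Y_a-\nabla u_a\|^2 .
\]
Inserting this in \eqref{eq:div} and summing over $a$, we find $-\sum_a\int S(Y_a,Y_a)\,d\nu_\rho\le h+a_+/(2\rho)$. The proposition follows, since
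\[
N'=-\Bigl(S,\,g-\sum_aY_a\otimes Y_a\Bigr)-\sum_a\int_MS(Y_a,Y_a)\,d\nu_\rho .\qedhere
\]
\end{proof}

\subsection{Proof of the determinant inequality}\label{pf:det}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Rescale so that $\tau=1$, and write $\J=\J_1$. Let $v$ be the heat-score map at scale $1$, and let $G(\rho)_{ab}=(\nabla v_a,\nabla v_b)_\rho$. By \eqref{eq:bochner} and \eqref{eq:v},
\[
G'_{ab}=2(\nabla^2v_a,\nabla^2v_b)_\rho,\qquad G(0)=\J^2,\qquad\int_0^1G\,d\rho=\J .
\]
In particular $G(\rho)$ is positive definite. At scale $\rho$, apply Proposition \ref{prop:fixed} to $u=G(\rho)^{-1/2}v$. Then $2h=(\log\det G)'$. Integration by parts and the concavity of $\log\det$ give
\begin{equation}\label{eq:hlog}
2\int_0^1(1-\rho)h\,d\rho=\int_0^1\log\det G\,d\rho-2\log\det\J\le-\log\det\J .
\end{equation}

Put $E=\int_0^1(1-\rho)^2N'\,d\rho$, which is finite. Comparing derivatives in $\ell$ shows that
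\[
\int_\ell^1\frac{(1-\rho)^2}{\rho^2}\,d\rho\ge\frac{(1-\ell)^3}{3\ell}.
\]
So the first identity in \eqref{eq:NS} implies $E\ge\frac23\int_0^1\rho(1-\rho)^3\|S\|_\rho^2\,d\rho$. On the other hand, Proposition \ref{prop:fixed} and Young's inequality give
\begin{align*}
(1-\rho)^2N'&\le\frac13\rho(1-\rho)^3\|S\|^2+(1-\rho)\Bigl(h+\frac{3(a_++a_-)}\rho\Bigr)\\
&\le\frac13\rho(1-\rho)^3\|S\|^2+25(1-\rho)h .
\end{align*}
Integrating and using \eqref{eq:hlog}, we obtain $E\le\frac12E-\frac{25}2\log\det\J$. Since $N'\ge0$, we conclude that $(1-\theta)^2N(\theta)\le E\le-25\log\det\J$.
\end{proof}

\subsection{Proof of the Hamilton--Jacobi inequality}\label{pf:HJ}

\begin{proof}[Proof of Proposition \ref{prop:HJ}]
Let $V$ be a unit vector, and differentiate $\partial_\rho(\rho\Nash)=\int w\,d\nu_\rho$ in the direction $V$. By \eqref{eq:score}, $\nabla_V^xw$ has mean zero. Using Lemma \ref{lem:X}(3) and $\nabla w=2\rho\dv S$, we get
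\[
\partial_\rho\bigl(\rho\nabla_V\Nash\bigr)=\frac1{2\rho}(w,z_V)=(\nabla w,X_V)=-2\rho\,(S,\nabla X_V).
\]
Bamler's gradient estimate shows that $\rho\nabla_V\Nash\to0$ as $\rho\to0$. Therefore
\[
\tau^2|\nabla_V\Nash(\tau)|^2\le\Bigl(2\int_0^\tau\rho^2\|S\|_\rho^2\,d\rho\Bigr)\Bigl(2\int_0^\tau\|\nabla X_V\|_\rho^2\,d\rho\Bigr).
\]
The first factor is $\tau^2N'(\tau)$ by \eqref{eq:NS}. The second is at most $1$ by Lemma \ref{lem:X}(2).
\end{proof}

\subsection{Proof of dimension-free \texorpdfstring{$\eps$}{epsilon}-regularity}\label{pf:reg}

In this subsection all constants are universal. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. If a tensor $A$ satisfies $\Box|A|^2\le-2|\nabla A|^2+B$, then for any smooth $\zeta$ the product rule and Young's inequality give
\begin{equation}\label{eq:local}
\Box(\zeta^2|A|^2)\le-\zeta^2|\nabla A|^2+\zeta^2B+\bigl(\Box\zeta^2+16|\nabla\zeta|^2\bigr)|A|^2 .
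\end{equation}

We first show that the entropy detects curvature at scales where the curvature is already bounded.

\begin{lemma}\label{lem:detect}
There is a universal $C_0\ge1$ with the following property. Let $\phi$ be a smooth function on $M\times[t-\rho,t]$ such that $\Box\phi\ge0$, $\rho|\nabla\phi|^2\le1$, $\phi(\x)\le1$, and $\rho|\Rm|\le1$ on $\{\phi\le2\}$. Then
\[
\rho^2|\Rm|^2(\x)\le C_0\Bigl(N_\x(\rho)+\sup_{0<\ell\le\rho}\nu_\ell\{\phi\ge1\}\Bigr).
\]
\end{lemma}

\begin{proof}
Normalize so that $[t-\rho,t]=[0,1]$, and put $\eta=\chi(\phi)$. Since $\chi'\le0\le\Box\phi$,
\begin{equation}\label{eq:eta}
\Box\eta^2+16|\nabla\eta|^2\le C\,\mathbf 1_{\{1\le\phi\le2\}} .
\end{equation}

Fix $(y,r)$ with $\frac12\le r<1$. Let $v$ be the heat-score map based at $(y,r)$ at scale $r$, and let $\J$ and $\delta$ be the Fisher endomorphism and deficit at this point and scale. Denote time by $q$, and abbreviate $\int_0^r\int_MF\,d\nu_{y,r;q}\,dq$ to $\iint F$. By \eqref{eq:v}, $\iint|dv|^2=r\tr\J$ and $|dv|^2(y,r)=\tr\J^2$. Integrating $\Box(q|dv|^2)=|dv|^2-2q|\nabla^2v|^2$ gives
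\[
2\iint q|\nabla^2v|^2=r\tr(\J-\J^2)\le\delta .
\]
By \eqref{eq:bochner}, \eqref{eq:local} and \eqref{eq:eta},
\[
\Box(q^2\eta^2|\nabla^2v|^2)\le-q^2\eta^2|\nabla^3v|^2+Cq|\nabla^2v|^2 .
\]
The left-hand side has nonnegative integral, so $\iint q^2\eta^2|\nabla^3v|^2\le C\delta$.

Let $\sigma_i$ be the singular values of $dv$, and let $X_V$ be the transport field based at $(y,r)$. The map $V\mapsto X_V$ is a linear contraction at each point, so $\sum_i\sigma_i\ge\sum_a\langle\nabla v_a,X_{e_a}\rangle$. By Lemma \ref{lem:X}(1), the last sum has mean $\tr\J$ at every time. Hence
\[
\iint\sum_i(\sigma_i-1)^2\le r(\tr\J-2\tr\J+n)\le\delta .
\]
At each point, the polar decomposition gives an orthonormal basis $O_1,\dots,O_n$ with $\sum_a|\nabla v_a-O_a|^2=\sum_i(\sigma_i-1)^2$. The Ricci identity then gives
\[
|\Rm|^2=\sum_a|\Rm(\cdot,\cdot)O_a|^2\le8|\nabla^3v|^2+2|\Rm|^2\sum_i(\sigma_i-1)^2 .
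\]
As $|\Rm|\le1$ where $\eta\neq0$, we have proved that
\begin{equation}\label{eq:L2Rm}
\iint q^2\eta^2|\Rm|^2\le C\,\delta\bigl((y,r);r\bigr).
\end{equation}

By \eqref{eq:duhamel}, there is $r\in[\frac12,1)$ with $\int\delta((y,r);r)\,d\nu_{x,1;r}(y)\le4N_\x(1)$. Integrate \eqref{eq:L2Rm} against $\nu_{x,1;r}$ and use the reproduction formula. This gives a time $q\in[\frac14,\frac12]$ with
\[
\int_M\eta^2|\Rm|^2\,d\nu_{x,1;q}\le CN_\x(1).
\]
Finally, \eqref{eq:bochner}, \eqref{eq:local} and \eqref{eq:eta} show that $\Box(\eta^2|\Rm|^2)\le16\eta^2|\Rm|^2+C\mathbf 1_{\{\phi\ge1\}}$. Since $\eta(\x)=1$, Gronwall's inequality on $[q,1]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Normalize so that $[t-\tau,t]=[-1,2]$. Let $\Psi$ be given by Corollary \ref{cor:Psi} with $s_0=-1$ and $s_1=0$, and put $a=1/(256C_0)$. Let $F$ be the maximum of
\[
(r-1)(a-\Psi)_+^2|\Rm|\qquad\text{on }M\times[1,2],
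\]
attained at $(y,r)$. We claim that $F\le256C_0$.

We may assume $F\ge1$. Put
\[
Q=|\Rm|(y,r),\qquad\kappa=\frac{a-\Psi(y,r)}4,\qquad\phi=\frac{\Psi-\Psi(y,r)}\kappa,\qquad\rho=\frac1{8Q}=\frac{2(r-1)\kappa^2}F .
\]
Then $\rho\le(r-1)/2$ and $\rho|\nabla\phi|^2\le1/F$. On $\{\phi\le2\}$ we have $a-\Psi\ge2\kappa$. By maximality, $|\Rm|\le8Q$ on this set at times in $[r-\rho,r]$. Thus Lemma \ref{lem:detect} applies at $(y,r)$.

The supersolution $\phi$ vanishes at $(y,r)$, so its mean under $\nu_{y,r;r-\ell}$ is nonpositive. Chebyshev's inequality and \eqref{eq:poincare} give $\nu_{y,r;r-\ell}\{\phi\ge1\}\le2/F$ for $\ell\le\rho$. Also $N_{y,r}(\rho)\le N_{y,r}(r)\le2a$ by Corollary \ref{cor:Psi}. The lemma now gives $\frac1{64}\le C_0(2a+2/F)$, which proves the claim.

Set $\eps_0=a/4$. By the claim, $|\Rm|\le C$ on $\{\Psi\le2\eps_0\}$ at times in $[\frac32,2]$. Suppose $N_\x(3)\le\eps_0$, and take $\phi=\Psi/\eps_0$. Then $\phi\ge0$ and $\phi(\x)\le N_\x(3)/\eps_0\le1$. Markov's inequality gives $\nu_\ell\{\phi\ge1\}\le N_\x(3)/\eps_0$. Lemma \ref{lem:detect}, with a small universal $\rho$, yields $|\Rm|^2(\x)\le CN_\x(3)$.
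\end{proof}

\subsection{Proof of the improvement from a rough bound to a linear bound}\label{pf:improve}

The idea is to deform $X_V$ into a bounded field that is parallel up to an error $O(\eps)$ in energy. The gradient part of that field then serves as a test function in \eqref{eq:CR}.

\begin{proof}[Proof of Proposition \ref{prop:improve}]
Normalize $\tau=1$ and $t=0$. Constants $C$ depend only on $\theta$, and $\alpha$ is chosen at the end.

Let $\Psi$ be given by Corollary \ref{cor:Psi} with $s_0=-1$ and $s_1=-\theta_2$, and put $\phi=6\Psi/\eps_0$ on $M\times[-\theta_1,0]$. Corollary \ref{cor:Psi} and Theorem \ref{thm:reg} give
\[
\phi\ge0,\qquad\Box\phi\ge0,\qquad|\nabla\phi|\le C,\qquad\phi(\x)\le C\eps,\qquad|\Rm|^2\le C\phi\ \text{ on }\{\phi\le3\}.
\]
Consequently, for $0<\ell\le\theta_1$,
\begin{equation}\label{eq:small}
\nu_\ell\{\phi\ge1\}+\int_{\{\phi\le3\}}|\Rm|^2d\nu_\ell+\int_0^{\theta_1}\!\!\int_M\Box\phi\,d\nu_{\ell'}\,d\ell'\le C\eps .
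\end{equation}
Let $\eta=\chi(\phi-1)$ and $\xi=1-\chi(\phi)$. Then $\eta$ is supported in $\{\phi\le3\}$ and $\xi$ in $\{\phi\ge1\}$. We have $\eta^2+\xi^2\ge1$ and $|\nabla\eta|\le C\xi$, and
\begin{equation}\label{eq:cutoffs}
\Box\eta^2+16|\nabla\eta|^2\le C\xi^2,\qquad
\Box\xi^2+16|\nabla\xi|^2\le C\Box\phi+C\mathbf 1_{\{\phi\ge1\}} .
\end{equation}

Let $V$ be a unit eigenvector of $\J_\theta$ for $\lambda_n(\x;\theta)$, and put $X=X_V$. By Lemma \ref{lem:X}, the function $1-\|X\|_\ell^2$ is nonnegative and nondecreasing, and its integral over $(0,\theta_2)$ is at most $\alpha$. Hence it is at most $C\alpha$ on $(0,\theta_1]$, and $\int_\theta^{\theta_1}\|\nabla X\|_\ell^2\,d\ell\le C\alpha$. Together with \eqref{eq:NS}, this lets us fix $\rho\in[\theta,\theta_1]$ with
\begin{equation}\label{eq:good}
\|S\|_\rho^2\le C\eps,\qquad\|\nabla X\|_\rho^2\le C\alpha,\qquad\|X\|_\rho^2\ge1-C\alpha .
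\end{equation}
The next three claims take place on the time slice $-\rho$.

\begin{claim}\label{cl:gap}
Every smooth vector field $Z$ with $|Z|\le1$ satisfies $\|\nabla Z\|^2\le C(\|\Delta_fZ\|^2+\eps)$.
\end{claim}

\begin{proof}
Put $B^2=\|\Delta_fZ\|^2+\eps$. Integration by parts, Young's inequality and \eqref{eq:small} give
\[
\|\xi\nabla Z\|^2\le2\|\xi^2\|\,\|\Delta_fZ\|+4\|\nabla\xi\|^2\le CB^2 .
\]
Let $\omega=\eta\nabla Z$. Since $|\nabla\eta|\le C\xi$ and $|d^\nabla\nabla Z|\le|\Rm|$, we have $\|\dv\omega\|+\|d^\nabla\omega\|\le CB$. By \eqref{eq:div2}, \eqref{eq:small} and \eqref{eq:good},
\begin{equation}\label{eq:omega}
\|\nabla\omega\|^2+\frac1{2\rho}\|\omega\|^2\le CB^2+C\sqrt\eps\,\bigl\||\omega|^2\bigr\| .
\end{equation}
Using $|Z|\le1$ once more,
\[
\int_M|\omega|^4d\nu_\rho=-\bigl(Z,\dv(\eta|\omega|^2\omega)\bigr)
\le\int_M|\omega|^2\bigl(|\nabla\eta||\omega|+2|\nabla\omega|+|\dv\omega|\bigr)d\nu_\rho .
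\]
Hence $\||\omega|^2\|\le2\|\nabla\omega\|+CB$. Substituting in \eqref{eq:omega} and absorbing $\|\nabla\omega\|^2$ gives $\|\omega\|^2\le CB^2$. The claim follows because $\eta^2+\xi^2\ge1$.
\end{proof}

\begin{claim}\label{cl:Z}
There is a smooth vector field $Z$ with
\[
|Z|\le1,\qquad\|\nabla Z\|^2+\|\Delta_fZ\|^2\le C\eps,\qquad(Z,X)\ge1-C\sqrt\alpha .
\]
\end{claim}

\begin{proof}
For $\kappa>0$, let $Z_\kappa$ solve $\kappa Z_\kappa-\Delta_fZ_\kappa=\kappa X$. The maximum principle for $|Z_\kappa|^2$ gives $|Z_\kappa|\le1$. Hence $\|\Delta_fZ_\kappa\|\le2\kappa$, and $\|\nabla Z_\kappa\|^2\le C(\kappa^2+\eps)$ by Claim \ref{cl:gap}.

Expand $X$ in orthonormal eigenfields of $-\Delta_f$, with eigenvalues $\mu_k\ge0$ and coefficients $c_k$. Then $m(\kappa)=(Z_\kappa,X)=\sum_kc_k^2\kappa/(\kappa+\mu_k)$. It follows that
\[
m(\kappa)\ge\|X\|^2-\frac{\|\nabla X\|^2}\kappa,\qquad
m'(\kappa)=\frac{\|\nabla Z_\kappa\|^2}{\kappa^2}\le C\Bigl(1+\frac\eps{\kappa^2}\Bigr).
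\]
By \eqref{eq:good}, $m(\sqrt\alpha)\ge1-C\sqrt\alpha$. Since $m'\le C$ on $[\sqrt\eps,\sqrt\alpha]$, the field $Z=Z_{\sqrt\eps}$ has the required properties.
\end{proof}

Solve $\Delta_fu=\dv Z$, and write $Z=\nabla u+Y$. Then $\dv Y=0$.

\begin{claim}\label{cl:Y}
We have $\|Y\|^2\le C\eps$.
\end{claim}

\begin{proof}
We have $(Y,Z)=\|Y\|^2$, and $\nabla Y$ and $\nabla Z$ have the same antisymmetric part. Therefore \eqref{eq:div} reads
\[
0=-(Y,\Delta_fZ)+\int_M\bigl((\nabla_iZ_j-\nabla_jZ_i)\nabla_jZ_i+S(Y,Z)\bigr)d\nu_\rho+\frac{\|Y\|^2}{2\rho}.
\]
Since $|Z|\le1$, we obtain $\|Y\|^2/(2\rho)\le(\|\Delta_fZ\|+\|S\|)\|Y\|+2\|\nabla Z\|^2$. Now use \eqref{eq:good} and Claim \ref{cl:Z}.
\end{proof}

Extend $Z$, $Y$ and $u$ to $M\times[-\rho,0]$ as solutions of $\Box=0$. The relations $Z=\nabla u+Y$ and $|Z|\le1$ persist.

\begin{claim}\label{cl:forward}
We have $\int_0^\rho\|\nabla Z\|_\ell^2\,d\ell\le C\eps$.
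\end{claim}

\begin{proof}
By \eqref{eq:bochner}, \eqref{eq:local} and \eqref{eq:cutoffs},
\begin{align*}
\Box(\xi^2|Z|^2)&\le-\xi^2|\nabla Z|^2+C\Box\phi+C\mathbf 1_{\{\phi\ge1\}},\\
\Box(\eta^2|\nabla Z|^2)&\le C\eta^2|\nabla Z|^2+C\xi^2|\nabla Z|^2 .
\end{align*}
Integrate the first inequality. Since $\|\xi Z\|_\rho^2\le C\eps$, \eqref{eq:small} gives $\int_0^\rho\|\xi\nabla Z\|_\ell^2\,d\ell\le C\eps$. The second inequality, Gronwall's inequality and Claim \ref{cl:Z} then give $\|\eta\nabla Z\|_\ell^2\le C\eps$ for all $\ell\le\rho$.
\end{proof}

Put $p=\nabla u(\x)$. By \eqref{eq:bochner}, $2\int_0^\rho\|\nabla Y\|_\ell^2\,d\ell\le\|Y\|_\rho^2$. So Claims \ref{cl:Y} and \ref{cl:forward} give
\[
\|\nabla u\|_\rho^2-|p|^2=2\int_0^\rho\|\nabla Z-\nabla Y\|_\ell^2\,d\ell\le C\eps .
\]
By Lemma \ref{lem:X}(1) and Claims \ref{cl:Z} and \ref{cl:Y},
\[
\langle p,V\rangle=(Z-Y,X)_\rho\ge1-C\sqrt\alpha\ge\tfrac12,
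\]
where the last inequality fixes $\alpha$. Finally, $I\le\J_\theta^{-1}\le\J_\rho^{-1}$ and $V$ is an eigenvector of $\J_\theta$. Hence \eqref{eq:CR} yields
\[
\frac14\Bigl(\frac1{\lambda_n(\x;\theta)}-1\Bigr)\le\bigl\langle(\J_\theta^{-1}-I)p,p\bigr\rangle\le\|\nabla u\|_\rho^2-|p|^2\le C\eps .\qedhere
\]
\end{proof}

\subsection{Proof of the propagation to larger scales}\label{pf:propagate}

\begin{proof}[Proof of Proposition \ref{prop:propagate}]
Normalize $\tau=1$. Constants $C$ depend only on $\theta$. We may assume $\beta\le\frac1{16}$, and we put $\Lambda=\beta^{-1/4}\ge2$. Fix a unit vector $V$, and write $z=z_V$ and $j(\rho)=\langle\J_\rho V,V\rangle$. Since $j(\theta/4)-j(\theta/2)\le\beta$, the last identity in \eqref{eq:score} gives $\rho_0\in[\theta/4,\theta/2]$ with
\[
\|\nabla z\|_{\rho_0}^2\le1+2\beta,\qquad j(\rho_0)\ge1-\beta .
\]

The function $\hat z=\sqrt{\rho_0/2}\;z/\rho$ has $\|\hat z\|_\rho^2=\rho_0j(\rho)/\rho$. By \eqref{eq:score}, it solves
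\begin{equation}\label{eq:uflow}
\partial_\rho u=\Delta u-2\langle\nabla f,\nabla u\rangle .
\end{equation}
As for \eqref{eq:Xflow}, every solution of \eqref{eq:uflow} satisfies $(\|u\|^2)'=-2\|\nabla u\|^2$. Let $u$ be the solution on $[\rho_0,\theta_2]$ with initial value $\Lambda\sin(\hat z/\Lambda)$. Then $|u|\le\Lambda$ and $\|u\|\le1$. At $\rho_0$ we have $|u-\hat z|\le\hat z^2/\Lambda$. The fourth-moment bound for $z$ therefore gives
\begin{equation}\label{eq:close}
\|u-\hat z\|_\rho\le C/\Lambda\qquad(\rho_0\le\rho\le\theta_2).
\end{equation}

Put $D=2\rho\|\nabla u\|_\rho^2$, so that $D(\rho_0)\le1+2\beta$ and $(\|u\|^2)'=-D/\rho$. The operator $\partial_\rho+\mathcal L_{\nabla f}$ annihilates $\nu_\rho$, sends $g$ to $2S+g/\rho$, and sends $u$ to $\Delta_fu$. Hence
\begin{equation}\label{eq:Dprime}
D'=-4\rho\|\Delta_fu\|^2-4\rho\int_MS(\nabla u,\nabla u)\,d\nu_\rho .
\end{equation}
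To bound the last term, let $A=\||\nabla u|^2\|$. From $A^2=-(u,\dv(|\nabla u|^2\nabla u))$ we get $A\le\Lambda(\|\Delta_fu\|+2\|\nabla^2u\|)$. From \eqref{eq:div} we get $\|\nabla^2u\|^2\le\|\Delta_fu\|^2+\|S\|A$. Together these give $A\le6\Lambda\|\Delta_fu\|+4\Lambda^2\|S\|$, and so
\[
\|S\|A\le\Lambda^{-1}\|\Delta_fu\|^2+13\Lambda^3\|S\|^2 .
\]
By \eqref{eq:Dprime} and \eqref{eq:poincare},
\[
D'\le-(1-\Lambda^{-1})\frac D\rho+52\Lambda^3\rho\|S\|^2 .
\]
By \eqref{eq:NS}, $\Lambda^3\int_0^{\theta_2}\rho\|S\|^2d\rho\le C\Lambda^3\beta=C/\Lambda$. Since $\theta_2/\rho_0\le C$, it follows that
\[
D(\rho)\le\Bigl(\frac{\rho_0}\rho\Bigr)^{1-1/\Lambda}(1+2\beta)+\frac C\Lambda\le\frac{\rho_0}\rho+\frac C\Lambda .
\]
Integrating $(\|u\|^2)'=-D/\rho$, and using \eqref{eq:close} at both ends, we obtain
\[
\frac{\rho_0}{\theta_2}\,j(\theta_2)\ge\|u\|_{\theta_2}^2-\frac C\Lambda\ge j(\rho_0)-\Bigl(1-\frac{\rho_0}{\theta_2}\Bigr)-\frac C\Lambda\ge\frac{\rho_0}{\theta_2}-\frac C\Lambda .
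\]
Thus $j(\theta_2)\ge1-C\beta^{1/4}$ for every unit vector $V$.
\end{proof}

\subsection{Proof of the bound for the smallest Fisher eigenvalue}\label{pf:converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Choose $\eps_1\in(0,\alpha]$, depending only on $\theta$, so that $C_2(C_1\eps_1)^{1/4}\le\alpha$. If $N_\x(\tau)\ge\eps_1$, the theorem holds with the constant $1/\eps_1$. Otherwise, fix $\eps$ with $N_\x(\tau)<\eps\le\eps_1$, and put $\tau_k=2^{-k}\tau$. Then $N_\x(\tau_k)\le\eps$ for all $k\ge0$. We show by downward induction that
\begin{equation}\label{eq:induction}
\lambda_n(\x;\theta\tau_k)\ge1-C_1\eps .
\end{equation}
This holds for large $k$, because $\J_\rho\to I$ as $\rho\to0$. Suppose it holds for $k+1$. Proposition \ref{prop:propagate}, applied at scale $\tau_k$ with $\beta=C_1\eps$, gives $\lambda_n(\x;\theta_2\tau_k)\ge1-\alpha$. Proposition \ref{prop:improve} then gives \eqref{eq:induction} for $k$. Taking $k=0$ and letting $\eps\downarrow N_\x(\tau)$ proves the theorem with $C(\theta)=\max(C_1,1/\eps_1)$.
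\end{proof}

\end{document}
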